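\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\lak}{\mathfrak{k}}
\newcommand{\lal}{\mathfrak{l}}
\newcommand{\lam}{\mathfrak{m}}
\newcommand{\lan}{\mathfrak{n}}
\newcommand{\lap}{\mathfrak{p}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\F}{\mathrm{F}}
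\newcommand{\G}{\mathrm{G}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Construction of the Matrix Valued Orthogonal Polynomials for Gelfand Pairs of Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heckman and van Pruijssen attached matrix valued orthogonal polynomials to the multiplicity free systems of rank one. Their construction rests on a degree inequality, which they checked by inverting the branching rule of each Gelfand pair, for $\F_4$ with a computer. We prove the inequality without any branching rule, from a first order identity for highest weight vectors. We also give a short proof of the classification of these systems, in both directions, and derive the orthogonality relations and the differential equations.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

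Let $\Mat$ be the algebra of complex $N\times N$ matrices, and let $W:(-1,1)\to\Mat$ be integrable and almost everywhere positive definite. Polynomials $P_n\in\Mat[x]$, of degree $n\in\N$ and with invertible leading coefficients, are called orthogonal for $W$ if
\[ \int_{-1}^1P_n(x)^{\dagger}W(x)P_{n'}(x)\,dx=0\qquad(n\neq n'). \]
They have the Sturm--Liouville property if in addition $DP_n=P_n\Lambda_n$ for a second order operator $D\in\Mat[x,\partial_x]$ and constant matrices $\Lambda_n$. The search for such families was started by Dur\'an \cite{Duran}. Examples were found on $\SU(2)\times\SU(2)$ \cite{Koornwinder,KvPR1} and on $\SU(3)$ \cite{GPT}, and Heckman and van Pruijssen \cite{HvP} extended them to all compact Gelfand pairs of rank one. The purpose of this paper is a simpler proof of the two theorems on which that extension is built.

Throughout, $(G,K)$ is one of the rank one Gelfand pairs of \cite{HvP}, listed in Table \ref{table: pairs} with the weights numbered as in \cite{Knapp}. We use the following familiar properties of these two-point homogeneous spaces. The group $K$ is transitive on the unit sphere of the tangent space of $G/K$ at the base point, and $G=KTK$ for a circle $T$ perpendicular to $K$. The $K$-biinvariant matrix coefficients of $G$ form a polynomial algebra $\C[\phi]$. Here $\phi$ is the zonal spherical function of the representation with highest weight $\sigma=\lambda_{\mathrm{sph}}$. This representation is self-dual, so $\phi$ is real.

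\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
$G$ & $K$ & $\sigma$ & faces $F$ \\ \hline
$\SU(n+1)$, $n\geq1$ & $\mathrm{S}(\U(n)\times\U(1))$ & $\varpi_1+\varpi_n$ & any \\ \hline
$\SO(n+1)$, $n\geq2$ & $\SO(n)$ & $\eps_1$ & any \\ \hline
$\USp(2n)$, $n\geq2$ & $\USp(2n-2)\times\USp(2)$ & $\varpi_2$ & $\rk F\leq2$ \\ \hline
$\F_4$ & $\Spin(9)$ & $\varpi_1$ & $\rk F\leq1$ or \\
 & & & $F=\N\omega_1+\N\omega_2$ \\ \hline
$\Spin(7)$ & $\G_2$ & $\varpi_3$ & $\rk F\leq1$ \\ \hline
$\G_2$ & $\SU(3)$ & $\varpi_1$ & $\rk F\leq1$ \\ \hline
\end{tabular}
\caption{The pairs and their multiplicity free faces.}\label{table: pairs}
\end{center}
\end{table}

For dominant weights $\lambda\in P_G^+$ and $\mu\in P_K^+$ let $m_{\lambda}(\mu)$ be the multiplicity of the irreducible $K$-module $V^K_{\mu}$ in the irreducible $G$-module $V^G_{\lambda}$. The triple $(G,K,\mu)$ is called multiplicity free if $m_{\lambda}(\mu)\leq1$ for all $\lambda$. If this holds for every $\mu$ in a face $F$ of $P_K^+$, then $(G,K,F)$ is a multiplicity free system. The first theorem is \cite[Thm.~1.1]{HvP}.

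\begin{theorem}\label{thm: classification}
The triple $(G,K,F)$ is a multiplicity free system if and only if $F$ is one of the faces in Table \ref{table: pairs}.
\end{theorem}

The first two rows are the classical branching laws of Weyl and Murnaghan: restriction from $\U(n+1)$ to $\U(n)$ and from $\Spin(n+1)$ to $\Spin(n)$ is multiplicity free, and the constituents are given by interlacing of highest weights \cite[\S8.1]{GW}. So there are four rows to prove.

Let $(G,K,\mu)$ be multiplicity free and write $V=V^K_{\mu}$. We shall see in \S\ref{mfs} that the induced spectrum $P_G^+(\mu)=\{\lambda;\,m_{\lambda}(\mu)=1\}$ is stable under addition of $\sigma$. Each of its elements is therefore uniquely of the form
\[ \lambda=b+d(\lambda)\sigma, \]
with degree $d(\lambda)\in\N$ and with $b$ in the bottom $B(\mu)=\{b\in P_G^+(\mu);\,b-\sigma\notin P_G^+(\mu)\}$. An isometric $K$-embedding $j:V\to V^G_{\lambda}$ defines the elementary spherical function
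\[ \Phi_{\lambda}(g)=j^{\dagger}\pi^G_{\lambda}(g)j\in\End(V). \]
Let $\mathcal{H}$ be the space of $G$-finite functions $\Phi:G\to\End(V)$ with $\Phi(kgk')=\pi^K_{\mu}(k)\Phi(g)\pi^K_{\mu}(k')$ for $k,k'\in K$. By the Peter--Weyl theorem the $\Phi_{\lambda}$ are a basis of $\mathcal{H}$, orthogonal for $\langle\Phi,\Phi'\rangle=\int_G\tr(\Phi^{\dagger}\Phi')\,dg$. In particular there are finite expansions
\begin{equation}\label{eq: expansion}
\phi\,\Phi_{\lambda}=\sum_{\lambda'\in P_G^+(\mu)}c_{\lambda,\lambda'}\Phi_{\lambda'}.
\end{equation}
The central result is the degree inequality \cite[Thm.~1.2]{HvP}.

\begin{theorem}\label{thm: degree}
Let $(G,K,\mu)$ be multiplicity free. If $c_{\lambda,\lambda'}\neq0$, then
\[ d(\lambda)-1\leq d(\lambda')\leq d(\lambda)+1. \]
\end{theorem}

It leads to orthogonal polynomials as follows. Under the centralizer $M$ of $T$ in $K$, the space $V$ is a sum of inequivalent irreducible modules $V(b)$ indexed by $b\in B(\mu)$. Take $N=|B(\mu)|$. For $t\in T$ let $\Psi_n(t)\in\Mat$ be the matrix whose $(b',b)$ entry is the scalar by which $\Phi_{b+n\sigma}(t)$ acts on $V(b')$. Choose $c>0$ so that $x=c\phi+1-c$ has range $[-1,1]$. The image of Haar measure under $x$ is the usual Jacobi measure $w(x)dx$ of $G/K$. Put $\Theta=\diag(\dim V(b))$.

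\begin{corollary}\label{cor: polynomials}
We have $\Psi_n(t)=\Psi_0(t)P_n(x(t))$ with $P_n\in\Mat[x]$ of degree $n$ and with invertible leading coefficient. The $P_n$ satisfy a three term recurrence and are orthogonal, with diagonal square norms, for
\[ W(x)=\Psi_0(t)^{\dagger}\,\Theta\,\Psi_0(t)\,w(x), \]
which is positive definite outside a finite set. They are eigenfunctions, with diagonal eigenvalues, of a commutative subalgebra of $\Mat[x,\partial_x]$. This algebra is a quotient of the centralizer of $K$ in the enveloping algebra of $G$, and the Casimir element gives an operator of order two.
\end{corollary}

In \cite{HvP} Theorem \ref{thm: degree} is read off from explicit descriptions of $B(\mu)$, obtained pair by pair from alternating sums of partition functions. For Theorem \ref{thm: classification} that paper relies in part on \cite{HNOO,vPthesis}. Later work quotes the case by case result \cite{vPR}, or imposes conditions on the induced spectrum and verifies them in examples \cite{vP,KvPR2}. Pezzini and van Pruijssen \cite{PvP} compute the spectra and construct the polynomials in arbitrary rank, using the combinatorics of spherical varieties. We know of no earlier proof of Theorem \ref{thm: degree} that leaves the bottom undetermined.

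Our proof filters $V$ by the values at the identity of the highest weight spaces of the induced representation. Formula \eqref{eq: bracket} bounds how far certain generators of the Lie algebra of $K$ can raise this filtration, and taking adjoints bounds how far they can lower it. The second bound controls the growth of each row of $\Psi_n$ on the complexification of $T$, and comparing growth rates in \eqref{eq: expansion} gives the theorem. This takes \S\S\ref{mfs} and \ref{degree} and is independent of Theorem \ref{thm: classification}. The latter is proved in \S\S\ref{G2}--\ref{F4} from the textbook branching laws of the classical groups. Corollary \ref{cor: polynomials} is proved in \S\ref{DE}.

Several ideas are borrowed. Filtrations of a fibre, with a transversality condition for the action of the isotropy algebra, describe equivariant vector bundles in the work of Kato \cite{Kato}, who extends Klyachko \cite{Klyachko}. They suggested the shape of our lemmas. The use of leading exponents to recognize zonal spherical functions as polynomials is classical, see Vretare \cite{Vretare}. Proposition \ref{prop: M} is due to Wallach and Kostant for symmetric pairs \cite{Wallach,Kostant}, see also \cite{Camporesi}, and to Kitagawa in general \cite{Kitagawa}. Proofs by van Pruijssen and by Brion, which also multiply by a spherical vector, are in \cite{vP}. Here it is a by-product of \eqref{eq: bracket}.

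\section{Multiplicity free systems}\label{mfs}

Let $\lag,\lak,\lam$ be the complexified Lie algebras of $G,K,M$. Let $X\mapsto X^{\dagger}$ be the antilinear map of $\lag$ that is $-1$ on $\Lie(G)$; it gives the adjoint in every unitary representation. We equip $\lag$ with the Hermitian product coming from the Killing form and put $\lap=\lak^{\perp}$. Fix $0\neq H\in i\,\Lie(T)\subset\lap$, so that $H^{\dagger}=H$. Write $\lag_a$ for the eigenspace of $\mathrm{ad}\,H$ with eigenvalue $a\in\R$, and put $\lan=\lag_{>0}$. We first recall the Iwasawa decomposition, with a proof that includes the two non-symmetric pairs.

\begin{lemma}\label{lemma: Iwasawa}
We have $\lag_0=\lam\oplus\C H$ and $\lag=\lak\oplus\C H\oplus\lan$. In particular the natural map $\lak/\lam\to\lag/\lag_{\geq0}$ is an isomorphism.
\end{lemma}

\begin{proof}
Transitivity on the unit sphere gives $[H,\lak]=\lap\cap H^{\perp}$. As $\lag_0$ is orthogonal to $[H,\lak]$, it lies in $\lak\oplus\C H$ and so equals $\lam\oplus\C H$. Moreover $\dim\lak-\dim\lam=\dim\lap-1$, and $2\dim\lan=\dim\lag-\dim\lag_0$ then gives $\dim\lan=\dim\lap-1$. Finally, an element $Z=\sum_aZ_a$ of $\lak\cap\lag_{\geq0}$ satisfies $\sum_aa\|Z_a\|^2=\langle Z,[H,Z]\rangle=0$, so it lies in $\lam$. Hence the sum $\lak+\C H+\lan$ is direct, and it has the dimension of $\lag$.
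\end{proof}

Extend a Cartan subalgebra of $\lam$ by $\C H$ to one of $\lag$, and choose positive roots for which $H$ is dominant. The space $(V^G_{\lambda})^{\lan}$ of vectors killed by $\lan$ is the eigenspace of $H$ for its largest eigenvalue $\lambda(H)$. It is irreducible under $\lag_0$, hence under $M$, and we denote its class as an $M$-module by $p(\lambda)$.

Let $\mu\in P_K^+$ be arbitrary and $V=V^K_{\mu}$. Let $E$ be the space of $G$-finite functions $s:G\to V$ with $s(kg)=\pi^K_{\mu}(k)s(g)$, on which $G$ acts by right translation. It is non-zero, and by Frobenius reciprocity its isotypic component $E_{\lambda}$ consists of $m_{\lambda}(\mu)$ copies of $V^G_{\lambda}$. The evaluation $s\mapsto s(e)$ is $K$-equivariant. It is injective on $E_{\lambda}^{\lan}$: if $s\in E_{\lambda}^{\lan}$ and $s(e)=0$, then the whole $G$-module $U(\lag)s=U(\lak)s$ vanishes at $e$, so $s=0$. Therefore
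\begin{equation}\label{eq: V(lambda)}
V(\lambda):=\{s(e);\,s\in E_{\lambda}^{\lan}\}\quad\text{is a sum of $m_{\lambda}(\mu)$ copies of $p(\lambda)$.}
\end{equation}

Applied to $\mu=0$ and $\lambda=\sigma$, this shows that $p(\sigma)$ is trivial, and it provides a left $K$-invariant function $f:G\to\C$ with
\[ f(e)=1,\qquad(\lam+\lan)f=0,\qquad Hf=\sigma(H)f. \]
Multiplication by $f$ maps $E_{\lambda}^{\lan}$ into $E_{\lambda+\sigma}^{\lan}$, so
\begin{equation}\label{eq: chain}
V(\lambda)\subset V(\lambda+\sigma).
\end{equation}
Since $\sigma$ vanishes on the Cartan subalgebra of $\lam$, we also have
\begin{equation}\label{eq: fibre}
p(\lambda)=p(\lambda')\;\Longrightarrow\;\lambda-\lambda'\in\Z\sigma.
\end{equation}
Indeed $\lambda-\lambda'\in\R\sigma$, and $\sigma$ is primitive in the character lattice of the maximal torus of $G$. The one exception is $G=\SU(2)$, where $\sigma=2\varpi_1$ and $M=\{\pm1\}$ detects the parity of $\lambda$.

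For the same reason $H$ corresponds to a positive multiple of $\sigma$ under the Killing form. By Table \ref{table: pairs}, the product $(\sigma,\alpha)$ has the same value for all simple roots $\alpha$ not orthogonal to $\sigma$. We scale $H$ so that $\alpha(H)=1$ for these roots. Then the grading of $\lag$ is by integers, $\lag_1$ generates $\lan$, and $\lag_{-1}$ generates $\lag_{<0}$. The number $h=\sigma(H)=(\sigma,\sigma)/(\sigma,\alpha)$ is
\begin{equation}\label{eq: h}
h=\begin{cases}
1\text{ or }2 & \text{for the symmetric pairs (the first four rows),}\\
3/2 & \text{for }(\Spin(7),\G_2),\\
2 & \text{for }(\G_2,\SU(3)).
\end{cases}
\end{equation}

Now define, for $a\in\R$,
\[ \lal=\lak\cap\lag_{\geq-1},\qquad V_{\leq a}=\sum_{\lambda(H)\leq a}V(\lambda). \]
By Lemma \ref{lemma: Iwasawa} we have $\lal+\lag_{\geq0}=\lag_{\geq-1}$. So the $k$-fold brackets of elements of $\lal$ span $\lag_{-k}$ modulo $\lag_{>-k}$. As $\lam\subset\lal$, the same lemma shows that $\lal$ generates $\lak$. Everything will follow from the next lemma.

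\begin{lemma}\label{lemma: raising}
For all $a$ we have $\lal\,V_{\leq a}\subset V_{\leq a+h-1}$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_r$ be a basis of $\lag_1$ consisting of root vectors, and let $Y_1,\dots,Y_r\in\lag_{-1}$ be root vectors for the opposite roots. For $i\neq k$ the bracket $[X_i,Y_k]$ is zero or a root vector of $\lam$, so it kills $f$. On the other hand $\sigma([X_i,Y_i])\neq0$, because the roots in $\lag_1$ are not orthogonal to $\sigma$. After scaling the $Y_k$, the left $K$-invariant functions $f_k=Y_kf$ therefore satisfy
\[ X_if_k=\delta_{ik}f. \]

Let $s\in E_{\lambda}^{\lan}$ with $\lambda(H)\leq a$, let $Y\in\lag_{-1}$, and put
\begin{equation}\label{eq: bracket}
s'=f\cdot Ys-\sum_{k=1}^rf_k\cdot[X_k,Y]s\;\in E.
\end{equation}
The functions $[X_k,Y]s$ lie in $E_{\lambda}^{\lan}$, since $[X_k,Y]\in\lag_0$. The Leibniz rule thus gives
\[ X_is'=f\cdot[X_i,Y]s-f\cdot[X_i,Y]s=0 \]
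for all $i$, so $\lan s'=0$. Also $Hs'=(\lambda(H)+h-1)s'$. Hence $s'(e)\in V_{\leq a+h-1}$. Evaluating \eqref{eq: bracket} at $e$ and using $h\geq1$, we obtain $(Ys)(e)\in V_{\leq a+h-1}$.

An element of $\lal$ has the form $Z=Y+X$ with $Y\in\lag_{-1}$ and $X\in\lag_{\geq0}$. Since $Xs\in E_{\lambda}^{\lan}$, the vector $Z\cdot s(e)=(Ys)(e)+(Xs)(e)$ lies in $V_{\leq a+h-1}$.
\end{proof}

\begin{proposition}\label{prop: M}
Every isotypic component of the $M$-module $V$ is of the form $V(\lambda)$. Consequently $(G,K,\mu)$ is multiplicity free if and only if $V$ is multiplicity free under $M$. In that case
\begin{equation}\label{eq: decomposition}
V=\bigoplus_{b\in B(\mu)}V(b)
\end{equation}
is an orthogonal sum of inequivalent irreducible $M$-modules, and $V(b+n\sigma)=V(b)$ for $b\in B(\mu)$ and $n\in\N$.
\end{proposition}

\begin{proof}
The non-zero space $\sum_{\lambda}V(\lambda)$ is stable under $\lal$ by Lemma \ref{lemma: raising}, hence under $\lak$, and so it equals $V$. By \eqref{eq: chain} and \eqref{eq: fibre}, the spaces $V(\lambda)$ with a given $p(\lambda)$ form an increasing chain. Its largest member must be the full isotypic component. The other assertions now follow from \eqref{eq: V(lambda)}--\eqref{eq: fibre}.
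\end{proof}

To exclude faces in Theorem \ref{thm: classification} we use the standard dimension bound, compare \cite[\S2]{vP}. Let $q(F)$ be the number of positive roots of $K$ that are not orthogonal to $F$, and let $R_M^+$ be the set of positive roots of $M$.

\begin{corollary}\label{cor: dimension}
If $(G,K,F)$ is a multiplicity free system, then $q(F)\leq\rk M+|R_M^+|$.
\end{corollary}

\begin{proof}
Take $\mu$ in the relative interior of $F$. By Weyl's dimension formula $\dim V^K_{k\mu}$ is a polynomial in $k$ of degree $q(F)$. The $M$-constituents of $V^K_{k\mu}$ are inequivalent and have highest weights of length $O(k)$. So there are $O(k^{\rk M})$ of them, each of dimension $O(k^{|R_M^+|})$.
\end{proof}

\section{The degree inequality}\label{degree}

In this section $(G,K,\mu)$ is multiplicity free. By Proposition \ref{prop: M}, the space $V_{\leq a}$ is the sum of the $V(b)$ with $b\in B(\mu)$ and $b(H)\leq a$. Let $V_{\geq a}$ be the sum of the $V(b)$ with $b\in B(\mu)$ and $b(H)\geq a$.

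\begin{lemma}\label{lemma: lowering}
For all $a$ we have $\lal\,V_{\geq a}\subset V_{\geq a-1}$.
\end{lemma}

\begin{proof}
The assertion says that $\langle V(b'),\lal\,V(b)\rangle=0$ whenever $b(H)>b'(H)+1$. Since \eqref{eq: decomposition} is orthogonal, it suffices to prove that
\[ \lal^{\dagger}\,V_{\leq a}\subset V_{\leq a+1}\qquad\text{for all }a. \]
We deduce this from Lemma \ref{lemma: raising} and \eqref{eq: h}. Note that $\lal^{\dagger}=\lak\cap\lag_{\leq1}$.

For a symmetric pair, the involution fixes $\lak$ pointwise and sends $H$ to $-H$. Thus $\lal^{\dagger}=\lal$, and $h-1\leq1$.

For $(\Spin(7),\G_2)$ we have $\lag=\lag_{\geq-2}$. Thus $\lak=\lal+[\lal,\lal]$, and all of $\lak$ raises the filtration by at most $2(h-1)=1$.

For $(\G_2,\SU(3))$ the roots in $\lag_1,\lag_2,\lag_3$ are $\{\alpha_1,\alpha_1+\alpha_2\}$, $\{2\alpha_1+\alpha_2\}$ and $\{3\alpha_1+\alpha_2,3\alpha_1+2\alpha_2\}$. So $\lag_{-2}$ is a line fixed pointwise by $M=\SU(2)$, and $\lag_{-3}=[\lag_{-2},\lag_{-1}]$. Let $Z$ be the $\lak$-component, in the decomposition of Lemma \ref{lemma: Iwasawa}, of a generator of this line. Then $\lak=\lal+\C Z+[Z,\lal]$. The element $Z$ commutes with $M$, so it preserves each $V(b)$. Hence all of $\lak$ raises the filtration by at most $h-1=1$.
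\end{proof}

The entries of $\Psi_n$ are trigonometric polynomials on $T$, so $\Psi_n(\exp zH)$ extends from imaginary $z$ to an entire function. Let $\Delta=\diag(b(H))\in\Mat$, and list $B(\mu)$ in order of non-decreasing $b(H)$.

\begin{proposition}\label{prop: growth}
For each $n\in\N$ the limit
\[ L_n=\lim_{z\to+\infty}e^{-z(\Delta+nh)}\,\Psi_n(\exp zH) \]
exists, and is an upper triangular matrix with positive diagonal.
\end{proposition}

\begin{proof}
Let $\lambda=b+n\sigma$ with $b\in B(\mu)$, and let $j:V\to V^G_{\lambda}$ be the embedding that defines $\Phi_{\lambda}$. For $k\in\N$ let $Q_k\subset V^G_{\lambda}$ be the sum of the eigenspaces of $H$ with eigenvalue at least $\lambda(H)-k$. The elements of $E_{\lambda}$ are the functions $g\mapsto j^{\dagger}\pi^G_{\lambda}(g)u$ with $u\in V^G_{\lambda}$, and so $j^{\dagger}Q_0=V(\lambda)=V(b)$. Since $\lag_{-1}$ generates $\lag_{<0}$ and lies in $\lal+\lag_{\geq0}$, we have
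\[ Q_{k+1}=Q_k+\lag_{-1}Q_k\subset Q_k+\lal\,Q_k. \]
As $j^{\dagger}$ commutes with $\lal$, Lemma \ref{lemma: lowering} gives $j^{\dagger}Q_k\subset V_{\geq b(H)-k}$ by induction. In other words,
\begin{equation}\label{eq: support}
Hu=au\;\Longrightarrow\;j^{\dagger}u\in V_{\geq a-nh}.
\end{equation}

Take an orthonormal basis $\{u_i\}$ of $V^G_{\lambda}$ with $Hu_i=a_iu_i$, and a unit vector $v\in V(b')$. Then
\[ \Psi_n(\exp zH)_{b',b}=\langle jv,e^{zH}jv\rangle=\sum_i|\langle v,j^{\dagger}u_i\rangle|^2e^{a_iz}. \]
By \eqref{eq: support} only the terms with $a_i\leq b'(H)+nh$ can be non-zero. So the limit exists, and
\[ (L_n)_{b',b}=\sum_{a_i=b'(H)+nh}|\langle v,j^{\dagger}u_i\rangle|^2. \]
If $b'(H)>b(H)$ this sum is empty. If $b'(H)=b(H)$ it runs over a basis of $Q_0$, and since $j^{\dagger}Q_0=V(b)$ it is positive for $b'=b$ and zero otherwise.
\end{proof}

For $\mu=0$ and $n=1$ the proposition says that $e^{-hz}\phi(\exp zH)$ tends to some $\kappa>0$.

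\begin{proof}[Proof of Theorem \ref{thm: degree}]
Restricted to $T$, the expansions \eqref{eq: expansion} with $d(\lambda)=n$ read
\[ \phi\,\Psi_n=\sum_{k=0}^m\Psi_k\Gamma_k,\qquad(\Gamma_k)_{b',b}=c_{b+n\sigma,\,b'+k\sigma}, \]
for some $m\geq n+1$. Evaluate at $\exp zH$, multiply on the left by $e^{-z(\Delta+mh)}$, and let $z\to+\infty$. If $m>n+1$ the result is $0=L_m\Gamma_m$, so $\Gamma_m=0$. We may therefore take $m=n+1$, which is the inequality $d(\lambda')\leq d(\lambda)+1$.

Because $\phi$ is real, $\langle\Phi_{\lambda'},\phi\Phi_{\lambda}\rangle=\langle\phi\Phi_{\lambda'},\Phi_{\lambda}\rangle$. So $c_{\lambda,\lambda'}\neq0$ implies $c_{\lambda',\lambda}\neq0$, and $d(\lambda)\leq d(\lambda')+1$ as well.
\end{proof}

For $m=n+1$ the same limit gives $\kappa L_n=L_{n+1}\Gamma_{n+1}$. With $\Psi_{-1}=0$ we have thus obtained a recurrence
\begin{equation}\label{eq: recurrence}
x\Psi_n=\Psi_{n+1}A_n+\Psi_nB_n+\Psi_{n-1}C_n
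\end{equation}
in which $A_n=c\kappa L_{n+1}^{-1}L_n$ is triangular and invertible.

\section{The pairs $(\G_2,\SU(3))$ and $(\Spin(7),\G_2)$}\label{G2}

We turn to Theorem \ref{thm: classification}. By Proposition \ref{prop: M} we may test multiplicity freeness on the restriction of $V^K_{\mu}$ to $M$, which is the stabilizer of a non-zero vector in the isotropy representation.

For $(\G_2,\SU(3))$ the isotropy representation is $\C^3$, viewed as a real space, and $M=\SU(2)$. Corollary \ref{cor: dimension} excludes $F=P_K^+$, since $3>2$. The modules on the two faces of rank one are $S^k(\C^3)$ and their duals. They restrict to $\bigoplus_{i\leq k}S^i(\C^2)$, which is multiplicity free.

For $(\Spin(7),\G_2)$ the isotropy representation is $\R^7$, and $M=\SU(3)$ is the subgroup given by the long roots of $\G_2$. Corollary \ref{cor: dimension} excludes $F=P_K^+$, since $6>5$.

Let $\mu=k\omega_1$. This is a multiple of the spherical weight of the pair $(K,M)=(\G_2,\SU(3))$. By \eqref{eq: V(lambda)} for that pair, the multiplicity in $V^K_{\mu}$ of an irreducible $\SU(3)$-module is at most the dimension of its space of $\SU(2)$-invariants. By Weyl's law this is at most one, as the interlacing $\nu_1\geq\xi_1\geq\nu_2\geq\xi_2\geq\nu_3$ has only one solution with $\xi_1=\xi_2$.

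Let $\mu=k\omega_2$, and let $v\in V^K_{\mu}$ be a highest weight vector. Let $\beta_1$ be the short and $\beta_2$ the long simple root of $K$. Choose root vectors $Y_1,Y_2,Y_3$ for the negative short roots $-\beta_1$, $-\beta_1-\beta_2$, $-2\beta_1-\beta_2$, and let $\lam^-\subset\lam$ be the sum of the negative long root spaces. We have $Y_1v=0$. By the Poincar\'e--Birkhoff--Witt theorem the vectors $Y_3^iY_2^{i'}v$ therefore span $V^K_{\mu}/\lam^-V^K_{\mu}$, and their weights are distinct. The weights of this quotient are the highest weights of the $M$-constituents, counted with multiplicity. So the restriction to $M$ is multiplicity free.

\section{The pair $(\USp(2n),\USp(2n-2)\times\USp(2))$}\label{symplectic}

Write $\lambda=(a_1,\dots,a_n)\in P_G^+$ and $\mu=(b_1,\dots,b_n)=\sum_k\mu_k\omega_k\in P_K^+$. Thus $\mu_k=b_k-b_{k+1}$ for $k\leq n-2$, while $\mu_{n-1}=b_{n-1}$ and $\mu_n=b_n$. Put
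\begin{gather*}
l_1=a_1-\max(a_2,b_1),\qquad l_n=\min(a_n,b_{n-1}),\\
l_k=\min(a_k,b_{k-1})-\max(a_{k+1},b_k)\qquad(1<k<n).
\end{gather*}
Lepowsky's branching law \cite{Lepowsky}, \cite[Thm.~9.50]{Knapp} states that $m_{\lambda}(\mu)=0$ unless all $l_k\geq0$, and that in this case
\[ m_{\lambda}(\mu)=\wp(l_n-\mu_n)-\wp(l_n+\mu_n+2). \]
Here $\wp(i)$ counts the ways to write $l_1\eps_1+\dots+l_{n-1}\eps_{n-1}+i\eps_n$ as a combination of the vectors $\eps_k\pm\eps_n$, $k<n$, with coefficients in $\N$.

Following Wallach and Yacobi \cite{WY} we read this as a statement about $\SU(2)$. Let $S^l=S^l(\C^2)$. Then $\wp(i)$ is the multiplicity of the weight $i$ in $S^{l_1}\otimes\dots\otimes S^{l_{n-1}}$. So the difference above counts the constituents $S^i$ of this product with $i\in\{|l_n-\mu_n|,|l_n-\mu_n|+2,\dots,l_n+\mu_n\}$. By the Clebsch--Gordan rule,
\begin{equation}\label{eq: tensor}
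m_{\lambda}(\mu)=\dim\big(S^{l_1}\otimes\dots\otimes S^{l_n}\otimes S^{\mu_n}\big)^{\SU(2)}.
\end{equation}

By definition $l_k\leq\mu_{k-1}$ for $2\leq k\leq n$. If at most two of the $\mu_k$ are non-zero, then \eqref{eq: tensor} has at most three non-trivial factors, and $m_{\lambda}(\mu)\leq1$.

A face of rank at least three contains a sum $\mu$ of three distinct fundamental weights. Take $\lambda=(b_1+1,b_1,b_2,\dots,b_{n-1})$. Then $l_1=1$ and $l_k=\mu_{k-1}$ for $k\geq2$, so $m_{\lambda}(\mu)=\dim((S^1)^{\otimes4})^{\SU(2)}=2$.

\section{The pair $(\F_4,\Spin(9))$}\label{F4}

The isotropy representation is the spin module $\R^{16}$, which under $\Spin(8)$ is the sum of the two half-spin modules. Choose $\Lie(T)$ in the one with highest weight $\frac12(1,1,1,-1)$. Then $M$ is the image of the standard $\Spin(7)\subset\Spin(8)$ under the diagram automorphism $\tau$ that exchanges this weight with $\eps_1$, see \cite{Baldoni}. On weights, $\tau$ is the reflection in the hyperplane orthogonal to $(1,-1,-1,1)$.

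The bound of Corollary \ref{cor: dimension} is $3+9=12$. For a face of rank two other than $\N\omega_1+\N\omega_2$, the orthogonal roots form a system of type $\mathrm{A}_2$ or $\mathrm{A}_1\times\mathrm{A}_1$, so $q(F)\geq16-3=13$. This excludes these faces, and with them all faces of higher rank.

For the remaining faces we apply Murnaghan's law twice. If $\mu=(b_1,\dots,b_4)$, then $V^K_{\mu}$ contains once each $\Spin(8)$-module whose highest weight $\xi\in\mu+\Z^4$ satisfies
\[ b_1\geq\xi_1\geq b_2\geq\xi_2\geq b_3\geq\xi_3\geq b_4\geq|\xi_4|, \]
and no others. Such a module is multiplicity free under $M$, and with $\eta=\tau\xi$ the highest weights $\nu$ of its constituents satisfy
\[ \eta_1\geq\nu_1\geq\eta_2\geq\nu_2\geq\eta_3\geq\nu_3\geq|\eta_4|. \]
For the faces $\N\omega_1+\N\omega_2$, $\N\omega_3$ and $\N\omega_4$ this gives the following.
\begin{center}
\begin{tabular}{|l|l|l|l|}
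\hline
$\mu$ & $\xi$ & $2\eta$ & consequence \\ \hline
$(b_1,b_2,0,0)$ & $(r,s,0,0)$ & $(r+s,r+s,r-s,s-r)$ & $2\nu_1=r+s$, \\
 & & & $2\nu_3=r-s$ \\ \hline
$(k,k,k,0)$ & $(k,k,r,0)$ & $(2k+r,2k-r,r,r)$ & $2\nu_3=r$ \\ \hline
$(k,k,k,k)$ & $(k,k,k,r)$ & $(3k-r,k+r,k+r,k+r)$ & $2\nu_3=k+r$ \\ \hline
\end{tabular}
\end{center}
In each row $\mu$ and $\nu$ determine $\xi$. So $V^K_{\mu}$ is multiplicity free under $M$, and the proof of Theorem \ref{thm: classification} is complete.

\section{The polynomials and their differential equations}\label{DE}

\begin{proof}[Proof of Corollary \ref{cor: polynomials}]
Put $P_{-1}=0$ and $P_0=1$, and define $P_{n+1}$ by
\[ xP_n=P_{n+1}A_n+P_nB_n+P_{n-1}C_n, \]
with the matrices of \eqref{eq: recurrence}. Since $A_n$ is invertible, induction shows that $P_n$ has degree $n$ and an invertible leading coefficient, and that $\Psi_n=\Psi_0P_n(x)$.

The $(b,b')$ entry of $\Psi_n^{\dagger}\Theta\Psi_{n'}$ is the restriction to $T$ of $\tr(\Phi_{b+n\sigma}^{\dagger}\Phi_{b'+n'\sigma})$. This function is $K$-biinvariant, hence a polynomial in $x$. So $W$ is a function of $x$, and
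\[ \Big(\int_{-1}^1P_n^{\dagger}WP_{n'}\,dx\Big)_{b,b'}=\langle\Phi_{b+n\sigma},\Phi_{b'+n'\sigma}\rangle, \]
which vanishes unless $(b,n)=(b',n')$. As $L_0$ is invertible, the trigonometric polynomial $\det\Psi_0$ is not identically zero. Hence $W$ is positive definite outside a finite set.

The columns of the $P_n$ form a basis of $\C^N[x]$. Since $G=KTK$, the $\C[x]$-linear map
\[ \C^N[x]\to\mathcal{H},\qquad(y_b)\mapsto\sum_{b\in B(\mu)}y_b(x)\Phi_b \]
takes this basis to the basis $\{\Phi_{\lambda}\}$, so it is an isomorphism. Let $D\in U(\lag)^K$ act on $\mathcal{H}$ as a left invariant differential operator. Then $D\Phi_{\lambda}(g)=j^{\dagger}\pi^G_{\lambda}(g)\pi^G_{\lambda}(D)j$, and $\pi^G_{\lambda}(D)j$ lies in $\Hom_K(V,V^G_{\lambda})=\C j$. So every $\Phi_{\lambda}$ is an eigenfunction. Transported to $\C^N[x]$, the operators $D$ therefore commute and satisfy $DP_n=P_n\Lambda_n(D)$ with $\Lambda_n(D)$ diagonal.

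To see that they lie in $\Mat[x,\partial_x]$ we use Grothendieck's description of differential operators by commutators. Any linear endomorphism of $\C^N[x]$ is a unique, possibly infinite, sum $\sum_ia_i(x)\partial_x^i$ with $a_i\in\Mat[x]$: the $a_i$ are found recursively from its values on $1,x,x^2,\dots$. Its commutator with $x$ is $\sum_iia_i(x)\partial_x^{i-1}$. If $D$ has order at most $k$ on $G$, then its $(k+1)$-fold commutator with the function $x$ vanishes, so $a_i=0$ for $i>k$. For the Casimir element the double commutator is multiplication by a non-zero multiple of $|\mathrm{grad}\,x|^2$, so the order is exactly two.
\end{proof}

\section{Conclusions}

The degree inequality depends on the bottom only through the numbers $b(H)$, and the one property of these numbers that matters is Lemma \ref{lemma: lowering}. Our argument does not list the elements of $B(\mu)$. Such lists remain useful for writing down a particular weight matrix, and for them we refer to \cite{HvP,PvP}.

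Two questions suggest themselves. Lemma \ref{lemma: raising} holds for every $\mu$, so one may ask which orthogonal polynomials the filtration $V_{\leq a}$ produces in the presence of multiplicities. One may also ask whether several such filtrations can replace the explicit knowledge of the induced spectrum for Gelfand pairs of higher rank.

\end{document}
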